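\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dI}{\partial^{\mathrm I}}
\newcommand{\dII}{\partial^{\mathrm{II}}}

\title{On a parabolic curvature-dimension condition for complete flows}
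\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzano's condition $\cD\ge0$ is satisfied by Ricci flows and by static manifolds of nonnegative Ricci curvature. On closed manifolds, Flaim and Hupp characterized it through the heat flow and through optimal transport with Perelman's $L$ distances as costs. We prove these characterizations for every smooth family of complete metrics, with no bound on the curvature or on the time derivative of the metric. We also answer their question about the dimension: we give an entropy convexity and an Evolution Variational Inequality (EVI) that are invariant under time shifts and are equivalent to $\cD\ge0$ together with $\dim M\le N$. The EVI is that of Erbar, Kuwada and Sturm with one explicit correction term, which cannot be omitted.

The main tool is an a priori estimate showing that curves of bounded action cannot come in from infinity. As a consequence, every complete Ricci flow has minimizing $\cL$-geodesics and monotone reduced volume.
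\end{abstract}

\tableofcontents

\section{Introduction}
Nonnegative Ricci curvature can be read off from the heat flow or from optimal transport on any complete Riemannian manifold \cite{vRS05}. The corresponding theory for evolving metrics has so far needed compactness or global curvature bounds. The difficulty is that completeness of the time slices does not obviously control curves in space-time, so even the existence of minimizers for Perelman's action is in doubt. We show that the parabolic curvature condition itself supplies the missing control.

\subsection{The \texorpdfstring{$\cD$}{D}-condition}
Let $M$ be a connected $n$-manifold without boundary and $I$ an open interval. A \emph{complete flow} is a smooth family $(g_t)_{t\in I}$ of complete metrics on $M$. Put $\cS=-\frac12\partial_tg$, $S=\tr\cS$ and $\Box=\partial_t-\Delta$. Buzano \cite{Mul10} introduced the quantity
\[
\cD(X)=\Box S-2|\cS|^2+4(\operatorname{div}\cS)(X)-2\langle\nabla S,X\rangle+2(\Ric-\cS)(X,X).
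\]
We write $\cD\ge0$ if it is nonnegative for all tangent vectors and times. On a Ricci flow $\cD\equiv0$, and on a static manifold $\cD=2\Ric$.

\subsection{Earlier results}
On closed Ricci flows, Topping \cite{Top09} and Lott \cite{Lot09} proved Wasserstein contraction and entropy convexity for the $L$ distances. Huang \cite{Hua10} extended Topping's theorem to $\cD\ge0$. Flaim and Hupp \cite[Thms.~1.4, 1.5]{FH25} showed that for closed $M$ each of these properties is equivalent to $\cD\ge0$, as are a Bochner inequality, a gradient estimate and an EVI. They characterized $\{\cD\ge0,\ \dim M\le N\}$ by shift-invariant Bochner, gradient and contraction estimates \cite[Thm.~6.1]{FH25}. They asked for a shift-invariant entropy convexity and EVI that do the same \cite[Question~1]{FH25}.

On noncompact Ricci flows, contraction is known by coupling methods under global curvature assumptions \cite{KP11a,AK14}. The reduced volume is known to be monotone when $\partial_tg$ is bounded above, which for Ricci flow means a lower Ricci bound \cite{Ye08,Yok09}. Cheng and Zhang \cite{CZ25} assume instead \emph{$\cL$-completeness}: minimizing $\cL$-geodesics exist, and stay in a compact set when their endpoints do. Results that need no curvature bound include Chen's lower bound on the scalar curvature \cite{Che09} and conservation of mass \cite{KP11b}. Recently Huang and Peng \cite{HP26} proved the monotonicity of Perelman's $\mathcal F$ and $\mathcal W$ on complete Ricci flows, assuming only an initial lower bound on the scalar curvature. Their method uses integral estimates and avoids $\cL$-geodesics.

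\subsection{Main results}
Let $P_{t,s}$ be the minimal heat propagator from time $s$ to time $t$, and $\hat P_{t,s}$ its dual on measures. For a positive smooth function $w$ of time, the action of $\gamma:[s,t]\to M$ is
\[
\cL_w(\gamma)=\frac12\int_s^tw(r)\big(|\dot\gamma_r|_r^2+S_r(\gamma_r)\big)\,dr .
\]
We write $L_w^{s,t}(x,y)$ for its infimum over curves from $x$ to $y$, and $W_w^{s,t}$ for the optimal transport cost induced by $L_w^{s,t}$. The choice $w\equiv1$ gives the $L_0$ distance. The choice $w=\sqrt{|t-T|}$ gives $L_-$ if $T\ge\sup I$ and $L_+$ if $T\le\inf I$. We call the flow \emph{tame} if $P_{t,s}1=1$ and $\inf_{M\times[s,t]}S>-\infty$ for all $[s,t]\subset I$. This ensures that the transport costs below are defined.

Let $\Dom_t$ be the set of probability measures $\mu=\rho\,dV_t$ with finite second moment for $d_t$ and with $\rho\log\rho\in L^1(dV_t)$. The entropy is $\cE_t(\mu)=\int\rho\log\rho\,dV_t$. A \emph{geodesic} $(\mu_r)_{r\in[s,t]}$ is the family of time marginals of a probability measure $\Pi$ on curves with $\int\cL_w\,d\Pi=W_w^{s,t}(\mu_s,\mu_t)<\infty$. It is \emph{regular} if $\mu_s\in\Dom_s$ and $\mu_t\in\Dom_t$. Along a geodesic we set
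\[
E(r)=\cE_r(\mu_r),\qquad A(r)=W_w^{s,r}(\mu_s,\mu_r),\qquad W=A(t),
\]
\[
\dI W=\limsup_{\delta\downarrow0}\frac{W_w^{s-\delta,t}(\hat P_{s,s-\delta}\mu_s,\mu_t)-W}{\delta},\qquad
\dII W=\limsup_{\delta\downarrow0}\frac{W_w^{s,t-\delta}(\mu_s,\hat P_{t,t-\delta}\mu_t)-W}{\delta}.
\]
In the next two theorems, each of conditions 3--6 includes the assertion that the flow is tame. Conditions 1 and 2 do not. We use the conventions $\infty\cdot0=0$ and, for $N=\infty$, $N(1-e^{-x/N})=x$.

\begin{thm}\label{thm:L0}
Let $(M^n,g_t)_{t\in I}$ be a complete flow, $N\in(0,\infty]$ and $w\equiv1$. The following are equivalent.
\begin{enumerate}
\item $\cD\ge0$ and $n\le N$.
\item \textbf{Bochner inequality}: for $v\in C_c^\infty(M)$ and $u=P_{t,s}v$, $t\ge s$,
\[
\Box(|\nabla u|^2+2\Delta u-S)\le-\frac2N(S-\Delta u)^2 .
\]
\item \textbf{Gradient estimate}: for $v\in C_c^\infty(M)$, $s<t$ and $p,q\in\R$,
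\begin{equation}\label{GE}\tag{GE}
|\nabla P_{t,s}v|^2+2q\Delta P_{t,s}v-q^2S_t\le P_{t,s}\big(|\nabla v|^2+2p\Delta v-p^2S_s\big)+\frac{N(q-p)^2}{2(t-s)} .
\end{equation}
\item \textbf{Wasserstein contraction}: for $\mu,\nu\in\cP(M)$ and times $s<t$, $s'<t'$ with $s<s'$, $t<t'$,
\[
(t-s)W_1^{s,t}(\hat P_{s',s}\mu,\hat P_{t',t}\nu)\le(t'-s')W_1^{s',t'}(\mu,\nu)+\frac N4\big((t'-t)-(s'-s)\big)\log\frac{t'-t}{s'-s}.
\]
\item \textbf{Entropy convexity}: along every regular geodesic, $\mu_r\in\Dom_r$, the function $E$ is absolutely continuous, and in the sense of distributions
\begin{equation}\label{EC}\tag{EC}
(E-A)''\ge\frac1N(E')^2 .
\end{equation}
\item \textbf{EVI characterization}: along every regular geodesic, with $\Theta=\frac2{t-s}\int_s^tA(r)\,dr-W$,
\begin{equation}\label{EVI}\tag{EVI}
\begin{aligned}
(t-s)\,\dI W&\le N\big(1-e^{(E(s)-E(t)-\Theta)/N}\big)-\Theta-W,\\
(t-s)\,\dII W&\le N\big(1-e^{(E(t)-E(s)-\Theta)/N}\big)-\Theta+W.
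\end{aligned}
\end{equation}
\end{enumerate}
\end{thm}

The $L_-$ and $L_+$ distances can be treated together in forward time.

\begin{thm}\label{thm:Lpm}
Let $(M^n,g_t)_{t\in I}$ be a complete flow, $T\in\R\setminus I$ and $w=\sqrt{|t-T|}$. Let $\theta$ be a primitive of $w^{-3}$ and $H=E+n\log w$. The following are equivalent.
\begin{enumerate}
\item $\cD\ge0$.
\item \textbf{Bochner inequality}: $\Box(|\nabla u|^2+2w^2\Delta u-w^4S)\le n/2$ for $u=P_{t,s}v$, $v\in C_c^\infty(M)$.
\item \textbf{Gradient estimate}: \eqref{GE} holds with $N=n$, $p=w(s)^2$ and $q=w(t)^2$.
\item \textbf{Wasserstein contraction}: for $\mu,\nu\in\cP(M)$ and times with $s<t$, $s<s'$ and $\frac{s'-T}{s-T}=\frac{t'-T}{t-T}$,
\[
|w(t)-w(s)|\,W_w^{s,t}(\hat P_{s',s}\mu,\hat P_{t',t}\nu)\le|w(t')-w(s')|\,W_w^{s',t'}(\mu,\nu)+\frac n2\big(\sqrt{t'-t}-\sqrt{s'-s}\big)^2.
\]
\item \textbf{Entropy convexity}: along every regular geodesic, $\mu_r\in\Dom_r$ and $H-A/w$ is convex in $\theta$.
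\item \textbf{EVI characterization}: along every regular geodesic, with $\vartheta=\theta(t)-\theta(s)$,
\begin{align*}
\vartheta w(s)^2\big(\dI W+nw'(s)\big)&\le H(t)-H(s)-W/w(t),\\
\vartheta w(t)^2\big(\dII W-nw'(t)\big)&\le H(s)-H(t)+W/w(s).
\end{align*}
\end{enumerate}
\end{thm}

Both theorems rest on the following estimate. It also shows that the geodesics in conditions 5 and 6 exist.

\begin{thm}\label{thm:conf}
Let $(M^n,g_t)_{t\in I}$ be a complete flow with $\cD\ge0$.
\begin{enumerate}
\item The flow is tame, and $S_t\ge-\frac n{2(t-s)}$ for all $s<t$ in $I$.
\item Every absolutely continuous curve $\gamma:[s,t]\to M$ satisfies
\begin{equation}\label{eq:W1}
\int_Md_s(\gamma_s,\cdot)\,d\hat P_{t,s}\delta_{\gamma_t}\le\int_s^t\sqrt{|\dot\gamma_r|^2+S_r(\gamma_r)+\frac n{2(r-s)}}\;dr .
\end{equation}
\item Let $I_0\subset I$ be a compact interval, $Z\subset M$ a compact set and $\Lambda\in\R$. The curves $\gamma:[s,t]\to M$ with $[s,t]\subset I_0$, $\gamma_t\in Z$ and $\cL_w(\gamma)\le\Lambda$ all lie in one compact set. The infimum defining $L_w$ is attained, and any two probability measures at finite cost are joined by a geodesic.
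\end{enumerate}
\end{thm}

Some comments on these statements follow.
\begin{enumerate}
\item For closed $M$, Theorem \ref{thm:L0} with $N=\infty$ and Theorem \ref{thm:Lpm} are the characterizations of \cite{FH25}, stated here for geodesics with endpoints of finite entropy. The equivalence of conditions 1--4 for finite $N$ and closed $M$ is also contained in that paper.
\item Conditions 5 and 6 of Theorem \ref{thm:L0} refer to no origin of time, so they answer \cite[Question~1]{FH25}. For smooth geodesics on a closed Ricci flow, \eqref{EC} follows from the computation in \cite{Lot09} and the Cauchy--Schwarz inequality. To our knowledge \eqref{EVI} is new also on closed Ricci flows.
\item The term $\Theta$ measures how unevenly the cost is spent in time. On a static manifold $\Theta=0$, and \eqref{EVI} becomes the $\mathrm{EVI}_{0,N}$ of \cite{EKS15}. With $\Theta$ omitted it fails on the shrinking sphere for every finite $N$ (Remark \ref{rmk:sphere}). EVIs that depend on the connecting geodesic also occur for variable Ricci bounds \cite{Ket15}.
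\item The right side of \eqref{eq:W1} is a length for the space-time metric $g_r+(S+\frac n{2(r-s)})dr^2$, which resembles the metric of \cite[Sec.~6]{Per02}. On closed Ricci flows, Bamler and Zhang \cite{BZ17} bounded the Laplacian of a heat flow by the scalar curvature, and Bamler \cite{Bam20} bounded the left side of \eqref{eq:W1} by the $\cL$-length and the Nash entropy. What matters here is that \eqref{eq:W1} can be proved before any minimizer is known to exist.
\end{enumerate}

We also prove two further results.
\begin{itemize}
\item \textbf{Reduced volume}: every complete flow with $\cD\ge0$ is $\cL$-complete and has monotone reduced volume (Theorem \ref{thm:RV}). In particular the hypothesis of $\cL$-completeness in \cite{CZ25} holds for all complete Ricci flows.
\item \textbf{Weighted manifolds}: Theorems \ref{thm:L0} and \ref{thm:conf} hold with a weight for every finite $N>n$ (Theorem \ref{thm:weight}). We do not treat weighted flows with $N=\infty$, which need not be tame.
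\end{itemize}

\subsection{Organization of the paper}
Section \ref{s:prelim} collects facts on the heat flow and two pointwise identities. Section \ref{s:GE} proves the gradient estimate and Theorem \ref{thm:conf}. Section \ref{s:OT} proves contraction, entropy convexity and the EVIs for all three distances at once, and then the converse implications. Sections \ref{s:RV} and \ref{s:weight} treat the reduced volume and weights. Two regularity lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{s:prelim}

\subsection{The heat flow}
The minimal heat kernel $\mathsf k(x,t;y,s)$ is the increasing limit of the Dirichlet kernels of an exhaustion of $M$ \cite[Thm.~24.40]{CCG10}. It is smooth and positive for $s<t$. It solves the heat equation in $(x,t)$ and the conjugate heat equation in $(y,s)$. We have $P_{t,s}v=\int\mathsf k(\cdot,t;y,s)v(y)\,dV_s(y)$. The following facts need no geometric assumption.
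\begin{itemize}
\item[(P1)] Let $F\ge0$ be locally Lipschitz on $M\times[s,t]$ and $G\ge0$ continuous. If $\Box F\ge G$ in the sense of distributions or of barriers, then $F_t\ge P_{t,s}F_s+\int_s^tP_{t,r}G_r\,dr$.
\item[(P2)] If $v\in C_c^\infty(M)$, then $P_{t,s}v$ is smooth up to $t=s$, and $|P_{t,s}v-v|\le(t-s)\sup_{M\times[s,t]}|\Delta v|$.
\item[(P3)] Let $v\ge0$ be continuous with a second order Taylor expansion at $x$. If $P_{\cdot,s}v$ is bounded near $(x,s)$, then $P_{t,s}v(x)\le v(x)+(t-s)\Delta v(x)+o(t-s)$ as $t\downarrow s$.
\end{itemize}
The first two follow from the maximum principle on the exhausting domains and local parabolic regularity. For (P3), write $v\le v_1+v_2$, where $v_1\in C_c^\infty$ has $v_1(x)=v(x)$ and $\Delta v_1(x)\le\Delta v(x)+\eps$, and $0\le v_2\le v$ vanishes near $x$. Extended by zero to $t\le s$, the function $P_{t,s}v_2$ is a bounded solution near $(x,s)$. It is therefore smooth there, and is $o(t-s)$ at $x$.

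\subsection{Bochner and Riccati identities}
By \cite[Prop.~3.1]{FH25}, every smooth function $v$ on an open subset of space-time satisfies
\begin{equation}\label{eq:bochner}
\Box(|\nabla v|^2+2\Delta v-S)=-2|\cS-\Hess v|^2-\cD(-\nabla v)+2\Delta\Box v+2\langle\nabla\Box v,\nabla v\rangle .
\end{equation}
For $k\in\R$, a symmetric $2$-tensor $B$ and a vector $X$, define
\[
\cR_k(B,X)=|B|^2+2k\tr B+Nk^2+\tfrac12\cD(-X).
\]
If $\cD\ge0$ and $n\le N<\infty$, then
\begin{equation}\label{eq:R}
\cR_k(B,X)\ge\tfrac1N(\tr B+Nk)^2\qquad\text{for all }B,X.
\end{equation}
The difference of the two sides of \eqref{eq:R} does not depend on $k$. For the converse implications we will use
\begin{equation}\label{eq:test}
\cR_k(-kg,X)=(N-n)k^2+\tfrac12\cD(-X).
\end{equation}

Let $u$ solve the heat equation, let $q$ be a smooth function of time, and put $Q=|\nabla u|^2+2q\Delta u-q^2S$. Applying \eqref{eq:bochner} to constant multiples of $u$ gives, where $q\neq0$,
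\begin{equation}\label{eq:Q}
\Box Q=\tfrac N2(q')^2-2q^2\,\cR_{q'/2q}\big(\cS-q^{-1}\Hess u,\ q^{-1}\nabla u\big).
\end{equation}
Under \eqref{eq:R} this yields
\begin{equation}\label{eq:Qineq}
\Box Q\le\tfrac N2(q')^2-\tfrac2NY^2,\qquad Y=qS-\Delta u+\tfrac N2q' .
\end{equation}
By continuity in the value of $q$, this also holds where $q=0$. The choices $q=1$ and $q=w^2$ prove $1\Rightarrow2$ in Theorems \ref{thm:L0} and \ref{thm:Lpm}.

The Hamilton--Jacobi equation of $\cL_w$ is
\begin{equation}\label{eq:HJ}
\partial_r\phi+\frac1{2w}|\nabla\phi|^2=\frac w2S .
\end{equation}
The next computation combines those of \cite{Top09,Lot09,Hua10}. Throughout, $\theta$ is a primitive of $w^{-3}$, a subscript $\theta$ denotes $d/d\theta=w^3d/dr$, and $\kappa=w'/w$.

\begin{lem}\label{lem:riccati}
Assume that $w^2$ is affine. Let $\phi$ be a smooth solution of \eqref{eq:HJ} near the graph of an integral curve $\gamma$ of $\nabla\phi/w$. Let $j(r)>0$ be the Jacobian along $\gamma$ of the flow of this vector field, measured with $dV_r$. Put
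\[
e=-\log j,\qquad h=e+N\log w,\qquad\ell=\tfrac12(|\dot\gamma|^2+S),\qquad B=\cS-w^{-1}\Hess\phi,
\]
and let $a$ be a primitive of $w\ell$. Then
\begin{equation}\label{eq:ric-id}
h_\theta=w^3(\tr B+N\kappa),\qquad
\Big(h-\frac aw\Big)_\theta=w^2(\Box\phi+Nw')+ww'a,\qquad
\Big(h-\frac aw\Big)_{\theta\theta}=w^6\cR_\kappa(B,\dot\gamma).
\end{equation}
If \eqref{eq:R} holds, then
\begin{equation}\label{eq:ric}
(h-a/w)_{\theta\theta}\ge h_\theta^2/N.
\end{equation}
In that case, let $r\ne b$ be two times, put $\iota=\operatorname{sign}(r-b)$ and normalize $a(r)=0$. Then
\begin{equation}\label{eq:slope}
\iota\,w^2(\Box\phi+Nw')\big|_{(\gamma_r,r)}\ge-\frac{N+2\sup|a/w|}{|\theta(r)-\theta(b)|},
\end{equation}
where the supremum is taken between $b$ and $r$.
\end{lem}

\begin{proof}
Let $\psi=\phi/w$ and $y=\frac12(S-|\nabla\psi|^2)-\Delta\psi$. Along $\gamma$ we have $e'=S-\Delta\psi=\tr B$ and $y=e'-\ell$. Equation \eqref{eq:HJ} says $\Box\phi=wy$, that is, $\Box\psi=y-\kappa\psi$. Inserting $v=\psi$ in \eqref{eq:bochner}, we find along $\gamma$
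\[
y'=|B|^2+\tfrac12\cD(-\dot\gamma)+\kappa(\Delta\psi+|\nabla\psi|^2)=|B|^2+\tfrac12\cD(-\dot\gamma)+\kappa(2\ell-e').
\]
For $F=h-a/w$ we have $F_\theta=w^3y+Nw^2w'+ww'a$. Since $ww'$ is constant,
\[
F_{\theta\theta}=w^6(y'+3\kappa y+N\kappa^2+\kappa\ell)=w^6\cR_\kappa(B,\dot\gamma).
\]
This proves \eqref{eq:ric-id} and \eqref{eq:ric}. Now let $\eta$ be affine in $\theta$ with $\eta(b)=0$ and $\eta(r)=1$. By \eqref{eq:ric} and Young's inequality,
\[
(\eta^2F_\theta)_\theta\ge-N\eta_\theta^2-2\eta\eta_\theta(a/w)_\theta .
\]
Integrate between the two times, and integrate the last term by parts. Its boundary terms vanish, and \eqref{eq:slope} follows.
\end{proof}

When $w^2$ is affine, $1/w$ is an affine function of $\theta$. So \eqref{eq:ric} does not depend on the choice of the primitive $a$.

\section{Gradient estimates and confinement}\label{s:GE}
In this section the flow is complete, $\cD\ge0$ and $n\le N<\infty$. Letting $|X|\to\infty$ and taking $X=0$ gives $\Ric\ge\cS$ and $\Box S\ge\frac2nS^2$. All times lie in an arbitrary compact interval $I_0\subset I$, on which the constants may depend.

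\subsection{A maximum principle}
The following two lemmas adapt \cite[Lem.~8.3]{Per02} and the localization argument of \cite{Che09}. Fix $o\in M$.

\begin{lem}\label{lem:dist}
There is a locally Lipschitz function $\fd\ge2$ on $M\times I$, proper on $M\times I_0$, with $d_t(o,\cdot)\le\fd_t\le d_t(o,\cdot)+2$ and $|\nabla\fd|\le1$, such that $\Box\fd\ge-C$ on $M\times I_0$ in the sense of upper barriers.
\end{lem}

\begin{proof}
For $t$ near $t_0$ we have $g_t\ge\frac14g_{t_0}$ on the compact ball $\bar B_{t_0}(o,2R+1)$, so this ball contains $\bar B_t(o,R)$. Hence $d=d_t(o,x)$ is proper and locally Lipschitz on $M\times I_0$.

Suppose $d\ge1$ at $(x,t)$. Let $c$ be a minimizing unit speed $g_t$-geodesic from $o$ to $x$, and put $\zeta(l)=\min\{l,1\}$. For parallel fields $V$ along $c$, the lengths at nearby times of the curves $\exp_c(\zeta V)$ define a smooth upper barrier $\tilde d$. By the second variation formula and $\Ric\ge\cS$,
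\[
\Box\tilde d(x,t)=-(n-1)+\int_0^d(\zeta^2\Ric-\cS)(\dot c,\dot c)\,dl\ge-(n-1)-\sup_{B_t(o,1)}|\cS|\ge-C .
\]
Take $\fd=\chi(d)$, where $\chi$ is smooth, $\chi=2$ on $[0,1]$, $\chi(l)=l$ for $l\ge3$, and $0\le\chi'\le1$.
\end{proof}

\begin{lem}\label{lem:mp}
Let $F$ be smooth on $M\times[s,t]$, $c>0$ and $\Lambda\ge0$. If $\Box F\le-cF^2$ wherever $F>\Lambda$, then
\[
F_t\le\max\{\Lambda,\sup F_s\}\qquad\text{and}\qquad F_t\le\max\Big\{\Lambda,\frac1{c(t-s)}\Big\}.
\]
\end{lem}

\begin{proof}
Let $\chi=\eta(\fd/R)^2$ with $R\ge1$, where $\eta$ is a smooth nonincreasing cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\Box\chi+2|\nabla\chi|^2/\chi\le C/R$ where $\chi>0$, in the sense of lower barriers. Let $\beta(r)$ be $1$ or $r-s$. At a positive maximum of $\beta\chi F$ with $r>s$ and $F>\Lambda$ we get
\[
0\le\beta'\chi F-c\beta\chi F^2+C\beta F/R,
\]
so $c\beta\chi F\le\beta'+C\beta/R$ there. Letting $R\to\infty$ gives the two bounds.
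\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}, part 1]
Apply Lemma \ref{lem:mp} to $F=-S$ to get the bound on $S$. Subtracting $\eps(\fd+C(r-s))$ shows that bounded subsolutions of the heat equation obey the maximum principle. Applied to $1-P_{r,s}1$, this gives $P_{t,s}1=1$.
\end{proof}

From now on $K\ge0$ is a constant with $S\ge-K$ on $M\times I_0$.

\subsection{From the Bochner formula to gradient estimates}

\begin{prop}\label{prop:GE}
Let $v\in C_c^\infty(M)$, $u_r=P_{r,s}v$ and $q\in C^\infty([s,t])$. With $Q$ and $Y$ as in \eqref{eq:Qineq},
\[
Q_t\le P_{t,s}Q_s+\int_s^t\Big(\frac N2q'(r)^2-\frac2NP_{t,r}(Y_r^2)\Big)dr .
\]
In particular $P_{t,s}S_s$ is finite, and \eqref{GE} holds for all $p,q\in\R$.
\end{prop}

\begin{rmk}
Lemma \ref{lem:mp} does not apply to $Q$ directly, because $Y$ may vanish while $\Delta u$ and $S$ are both large. Subtracting $\eps S$ from $Q$ produces a second square, which removes this possibility.
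\end{rmk}

\begin{proof}
We first show that $\nabla u$ is bounded. For this we may assume $|u|\le1$. Since $\Box|\nabla u|^2\le-2|\Hess u|^2$, the function $F=(8+u^2)|\nabla u|^2$ satisfies
\[
\Box F\le-2|\nabla u|^4-16|\Hess u|^2+8|\nabla u|^2|\Hess u|\le-|\nabla u|^4\le-F^2/81 .
\]
By Lemma \ref{lem:mp} it is bounded.

For $\eps>0$ put
\[
Q^\eps=Q-\eps S=|\nabla u|^2+Nqq'-2qY+(q^2-\eps)S .
\]
Then $(Q^\eps)^2\le C(1+Y^2+S^2)$, while \eqref{eq:Qineq} gives
\[
\Box Q^\eps\le\tfrac N2(q')^2-\tfrac2N(Y^2+\eps S^2).
\]
Hence $\Box Q^\eps\le C-c_\eps(Q^\eps)^2$ for some $c_\eps>0$. The function $Q^\eps_s$ is bounded above because $S\ge-K$. By Lemma \ref{lem:mp}, $Q^\eps$ is bounded above on $M\times[s,t]$. Apply (P1) to $\sup Q^\eps-Q^\eps_r+\frac N2\int_s^r(q')^2$ with $G=\frac2NY^2$, and use $P_{t,s}1=1$. This gives the claim up to an error of at most $\eps(S_t+K)$. Let $\eps\to0$.

The case $v=0$, $q=1$ shows $P_{t,s}S_s\le S_t$. An affine function $q$ gives \eqref{GE}.
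\end{proof}

By approximation in $H^1$, \eqref{GE} extends to compactly supported Lipschitz functions $v$, if $P_{t,s}\Delta v$ is read as $\int v\,\Delta_y\mathsf k\,dV_s$.

\subsection{Confinement of curves with bounded action}

\begin{proof}[Proof of Theorem \ref{thm:conf}, parts 2 and 3]
Let $v\in C_c^\infty(M)$ with $|\nabla v|_s\le1$. Put $u_r=P_{r,s}v$ and $\Sigma=S+\frac n{2(r-s)}\ge0$. For $p=0$ and $N=n$, \eqref{GE} gives
\[
2q\,\partial_ru\le1-|\nabla u|^2+q^2\Sigma\qquad\text{for all }q\in\R .
\]
Hence $|\nabla u|\le1$ and $(\partial_ru)^2\le(1-|\nabla u|^2)\Sigma$. By the Cauchy--Schwarz inequality,
\[
\Big|\frac d{dr}u_r(\gamma_r)\Big|\le|\nabla u||\dot\gamma|+\sqrt{1-|\nabla u|^2}\sqrt\Sigma\le\sqrt{|\dot\gamma|^2+\Sigma}.
\]
So $v(\gamma_s)-P_{t,s}v(\gamma_t)$ is at most the right side of \eqref{eq:W1}. Let $v$ approximate $(R-d_s(\gamma_s,\cdot))_+$ uniformly, and then let $R\to\infty$. This proves \eqref{eq:W1}.

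By (P1), $P_{t,s}\fd_s\le\fd_t+C$. Since $\fd_s$ is $1$-Lipschitz, \eqref{eq:W1} implies
\begin{equation}\label{eq:conf}
\fd_s(\gamma_s)\le\fd_t(\gamma_t)+C+\int_s^t\sqrt{|\dot\gamma|^2+S+K}\;dr .
\end{equation}
The integral is bounded in terms of $\cL_w(\gamma)$ by the Cauchy--Schwarz inequality. Applying \eqref{eq:conf} to each restriction $\gamma|_{[r,t]}$ shows that the curves in part 3 lie in a compact set $Z'$.

This allows a reduction to closed manifolds. Choose a smooth connected compact domain whose interior contains $Z\cup Z'$. Extend $g_r$ and $S_r$ from this domain to its double, as smooth metrics and an unrelated smooth function bounded below by $-K$. We call this a \emph{closed model}. If $Z'$ is chosen for the level $\Lambda+K\int_{I_0}w$, then the curves ending in $Z$ with action at most $\Lambda$ are the same in $M$ and in the model. Indeed, if such a curve in the model reached the boundary of the domain, its part after the last such time would contradict the choice of $Z'$.

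On compact sets of endpoints $L_w^{s,t}$ is bounded above. So the theory of smooth, fibrewise quadratic Lagrangians on closed manifolds applies; see \cite[Ch.~6]{CS04} and \cite[App.~A]{FH25}. Minimizers exist and solve the Euler--Lagrange equation, those with endpoints in a compact set form a compact family, and $L_w^{s,t}$ is continuous. Optimal couplings therefore exist, and they lift to geodesics by measurable selection.
\end{proof}

\subsection{The entropy}

\begin{lem}\label{lem:ent}
There is $\beta>0$ such that $\int e^{-\beta\fd_t^2}\,dV_t\le C$ for $t\in I_0$. Consequently, if $\mu=\rho\,dV_t$ has finite second moment, then $(\rho\log\rho)_-$ is integrable and $\cE_t(\mu)\ge-C-\beta\int\fd_t^2\,d\mu$. If $\nu\in\Dom_t$ and $\nu_r=\hat P_{t,r}\nu$, then
\[
\nu_r\in\Dom_r,\qquad\int\fd_r^2\,d\nu_r\le e^{C(t-r)}\int\fd_t^2\,d\nu,\qquad\liminf_{r\uparrow t}\cE_r(\nu_r)\ge\cE_t(\nu).
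\]
\end{lem}

\begin{proof}
Fix $s\in I$ before $I_0$, and enlarge $K$ accordingly. Nonnegative Dirichlet solutions satisfy $\frac d{dt}\int u\,dV_t\le K\int u\,dV_t$, so
\begin{equation}\label{eq:mass}
\int\mathsf k(x,t;y,r)\,dV_t(x)\le e^{K(t-r)} .
\end{equation}
Take $v\in C_c^\infty$ with $0\le v\le\frac12$ and $v\not\equiv0$. For $u=P_{t,s}v+\eps$ with $0<\eps<\frac12$, the function $(t-s)|\nabla u|^2/u+u\log u$ is a subsolution because $\Ric\ge\cS$; this is the computation of \cite{Zha06}. It is bounded and initially negative, so it stays nonpositive. Letting $\eps\to0$ gives
\[
\big|\nabla\sqrt{-\log P_{t,s}v}\big|\le\frac1{2\sqrt{t-s}} .
\]
Thus $P_{t,s}v\ge e^{-\beta\fd_t^2}$ on $M\times I_0$ for some $\beta$, and \eqref{eq:mass} gives the first claim. The second follows from Jensen's inequality.

The moment bound follows from $\Box\fd^2\ge-C\fd^2$ and (P1). Jensen's inequality for $x\log_+x$, together with \eqref{eq:mass}, shows that $\cE_r(\nu_r)<\infty$. Finally, let $z_r=\int e^{-2\beta\fd_r^2}dV_r$ and $\mathfrak n_r=z_r^{-1}e^{-2\beta\fd_r^2}dV_r$. Both depend continuously on $r$, since the tails are uniformly small. We have
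\[
\cE_r(\nu_r)=\mathrm{Ent}(\nu_r\mid\mathfrak n_r)-2\beta\int\fd_r^2\,d\nu_r-\log z_r ,
\]
and $\nu_r\rightharpoonup\nu$ by (P2). The last claim follows from the moment bound and the joint lower semicontinuity of relative entropy.
\end{proof}

\section{Inequalities for the \texorpdfstring{$L$}{L} distances}\label{s:OT}
Until Subsection \ref{ss:converse} we keep the assumptions of Section \ref{s:GE}. The forward implications for $N=\infty$ follow from those for $N=n$.

\subsection{From gradient estimates to Wasserstein contraction}
We use Kuwada's duality \cite{Kuw10} as in \cite{FH25}. Confinement lets us work with compactly supported potentials.

\begin{prop}\label{prop:WC}
Let $\xi:[s,t]\to[s',t']$ be an increasing diffeomorphism with $\xi(r)>r$, and define $\bar w$ by $\bar w\circ\xi=w\xi'$. For all $\mu,\nu\in\cP(M)$,
\begin{equation}\label{eq:WC}
W_w^{s,t}(\hat P_{s',s}\mu,\hat P_{t',t}\nu)\le W_{\bar w}^{s',t'}(\mu,\nu)+\frac N4\int_s^t\frac{w(\xi'-1)^2}{\xi(r)-r}\,dr .
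\end{equation}
\end{prop}

\begin{rmk}\label{rmk:WC}
Condition 4 of both theorems is \eqref{eq:WC} for affine $\xi$. If the slope is $\lambda$, then $\bar w=\lambda$ in Theorem \ref{thm:L0}. In Theorem \ref{thm:Lpm} we have $\xi(r)-T=\lambda(r-T)$ and $\bar w=\sqrt\lambda\,w$, and the last term equals $\frac n2|\lambda-1||w(t)-w(s)|$.
\end{rmk}

\begin{proof}
Let $\tilde L^{r,b}=L_w^{r,b}+\frac K2\int_r^bw\ge0$. By Kantorovich duality \cite[Thm.~5.10]{Vil09}, the transport cost for $\tilde L^{s,t}$ is the supremum of $\int\psi\,d\hat P_{t',t}\nu-\int\varphi\,d\hat P_{s',s}\mu$ over bounded continuous functions with $\psi(y)-\varphi(x)\le\tilde L^{s,t}(x,y)$. After adding a constant to both functions and then decreasing $\psi$, we may restrict to $\varphi\ge0$ and $0\le\psi\in C_c^\infty(M)$. Define $f_t=\psi$ and
\[
f_r(x)=\max\Big\{0,\ \sup_y\big(\psi(y)-\tilde L^{r,t}(x,y)\big)\Big\}\qquad(s\le r<t).
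\]
Then $f_s\le\varphi$. Only curves of bounded action ending in $\operatorname{supp}\psi$ contribute to $f$. So $f$ has compact support and can be computed in a closed model, where it is Lipschitz in space-time \cite[Prop.~B.1]{FH25}. The triangle inequality gives $f_b(y)-f_r(x)\le\tilde L^{r,b}(x,y)$ for $r<b$. Hence
\[
\partial_rf+\frac1{2w}|\nabla f|^2\le\frac w2(S+K)\qquad\text{almost everywhere.}
\]

Put $u_r=P_{\xi(r),r}f_r$ and let $\gamma:[s',t']\to M$ be smooth. Since the kernel is smooth and $f$ has compact support, $r\mapsto u_r(\gamma_{\xi(r)})$ is Lipschitz. For almost every $r$, using \eqref{GE} with $p=w$ and $q=w\xi'$,
\begin{align*}
\frac d{dr}u_r(\gamma_{\xi(r)})
&\le\xi'\langle\nabla u,\dot\gamma\rangle+\xi'\Delta u-\frac1{2w}P_{\xi(r),r}\big(|\nabla f|^2+2w\Delta f-w^2S\big)+\frac{Kw}2\\
&\le\xi'\langle\nabla u,\dot\gamma\rangle-\frac{|\nabla u|^2}{2w}+\frac{w(\xi')^2}2S+\frac{Nw(\xi'-1)^2}{4(\xi(r)-r)}+\frac{Kw}2\\
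&\le\frac{w(\xi')^2}2\big(|\dot\gamma|^2+S\big)+\frac{Nw(\xi'-1)^2}{4(\xi(r)-r)}+\frac{Kw}2 .
\end{align*}
The first term integrates to $\cL_{\bar w}(\gamma)$. Minimize over $\gamma$ with given endpoints, integrate against a coupling of $\mu$ and $\nu$, and take the supremum over $\varphi,\psi$. The terms containing $K$ cancel.
\end{proof}

\subsection{Entropy convexity}
From now on $w^2$ is affine, $\cH_r=\cE_r+N\log w(r)$, and $H(r)=\cH_r(\mu_r)$ along a geodesic.

We treat the forward and backward Hopf--Lax formulas together. Fix $t_0\in I$ and a compact interval $J\subset I\setminus\{t_0\}$. Put $\iota=1$ if $J$ lies after $t_0$, and $\iota=-1$ otherwise. For $r\in J$ let $c_r(z,x)$ be the $L_w$ distance between $(z,t_0)$ and $(x,r)$. Given a compact set $Z$ and a lower semicontinuous $\varphi:Z\to[0,\infty]$ with $\min\varphi=0$, define
\begin{equation}\label{eq:HL}
f_r(x)=\min_{z\in Z}\{\varphi(z)+c_r(z,x)\}.
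\end{equation}
A minimizer of the action between $(x,r)$ and $(z,t_0)$, where $z$ attains this minimum, is called an \emph{optimal curve}. The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:HL}
The function $f$ is locally semiconcave on $M\times J$. For each $r\in J$ there is a set $M_r$ of full measure such that the following hold for $x\in M_r$.
\begin{enumerate}
\item The function $f$ is differentiable at $(x,r)$, the function $f_r$ has a second order Taylor expansion at $x$, and the optimal curve $\gamma^x$ is unique.
\item The maps $\Phi_b:x\mapsto\gamma^x_b$ on $M_r$ are differentiable at $x$ for all $b$ in the closed interval between $t_0$ and $r$. For $b\ne t_0$ they are injective, and their Jacobian $j(b)$ with respect to $dV_r$ and $dV_b$ is positive.
\item On the interval where $j>0$, the pair $\gamma^x,j$ is as in Lemma \ref{lem:riccati}, for a smooth solution $\phi$ with $\Box\phi=\iota\Box f$ at $(x,r)$.
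\end{enumerate}
\end{lem}

\begin{lem}\label{lem:dens}
Let $(\mu_r)_{r\in[s,t]}$ be a geodesic with absolutely continuous endpoints, induced by $\Pi$. Then $\mu_r=\rho_r\,dV_r$ for all $r$. For $\Pi$-almost every $\gamma$ there is a smooth function $h_\gamma$ on $[s,t]$ satisfying \eqref{eq:ric}, such that for each $r$
\[
h_\gamma(r)=\log\rho_r(\gamma_r)+N\log w(r)\qquad\Pi\text{-almost surely.}
\]
Suppose in addition that the endpoint at time $t_0\in\{s,t\}$ has compact support $Z$. Then there is $\varphi$ as in \eqref{eq:HL} such that almost every $\gamma$ is one of the curves $\gamma^x$, and $h_\gamma$ differs from $-\log j+N\log w$ by a constant.
\end{lem}

\begin{prop}\label{prop:EC}
Along every regular geodesic, $\mu_r\in\Dom_r$, the function $H$ is absolutely continuous, and $(H-A/w)_{\theta\theta}\ge H_\theta^2/N$ in the sense of distributions.
\end{prop}

\begin{proof}
Let $a_\gamma(r)=\cL_w(\gamma|_{[s,r]})$. Restrictions of optimal plans to subintervals are optimal, so $A=\int a_\gamma\,d\Pi$. Since $S\ge-K$, the total variation of $a_\gamma$ is $\Pi$-integrable. By \eqref{eq:conf} on $[r,t]$, the measure $\mu_r$ has finite second moment. So the negative part of $h_\gamma(r)$ is integrable, by Lemma \ref{lem:ent}.

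The function $F_\gamma=h_\gamma-a_\gamma/w$ is convex in $\theta$ and has integrable endpoint values. So the positive part of $h_\gamma(r)$ is integrable too, and $\mu_r\in\Dom_r$. The total variation of a convex function is controlled by its values at the endpoints and the midpoint. Thus the total variation of $h_\gamma$ is integrable. By Fubini's theorem, $H=\int h_\gamma\,d\Pi$ is absolutely continuous with $H_\theta=\int(h_\gamma)_\theta\,d\Pi$. Now integrate \eqref{eq:ric} against a nonnegative test function and against $\Pi$, and use Jensen's inequality.
\end{proof}

This proves $1\Rightarrow5$ in both theorems.

\subsection{Evolution Variational Inequality (EVI)}

\begin{prop}\label{prop:EVI}
Let $\Psi_N(x)=x-N(1-e^{-x/N})\ge0$. Along a regular geodesic put $\vartheta=\theta(t)-\theta(s)$ and $\Theta=\frac2\vartheta\int_s^t(A/w)\,d\theta-W/w(t)$. Then
\begin{equation}\label{eq:EVIw}
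\begin{aligned}
\vartheta w(s)^2\big(\dI W+Nw'(s)\big)&\le H(t)-H(s)-W/w(t)-\Psi_N\big(H(t)-H(s)+\Theta\big),\\
\vartheta w(t)^2\big(\dII W-Nw'(t)\big)&\le H(s)-H(t)+W/w(s)-\Psi_N\big(H(s)-H(t)+\Theta\big).
\end{aligned}
\end{equation}
\end{prop}

For $w\equiv1$ this is \eqref{EVI}. For $N=n$, dropping $\Psi_N$ gives condition 6 of Theorem \ref{thm:Lpm}. The term $\Psi_N$ comes from the following inequality in one variable.

\begin{lem}\label{lem:ode}
Let $H,\mathcal A$ be absolutely continuous on $[0,1]$, and suppose that $F=H-\mathcal A$ satisfies $F''\ge(H')^2/N$ in the sense of distributions. With $\Theta=2\int_0^1\mathcal A-\mathcal A(0)-\mathcal A(1)$,
\[
F'(0+)\le F(1)-F(0)-\Psi_N\big(H(1)-H(0)+\Theta\big).
\]
\end{lem}

\begin{proof}
Write $y=1-x$ and $G=H(1)-H(0)+\Theta$. For the nonnegative measure $F''$ on $(0,1)$,
\[
\int yF''=F(1)-F(0)-F'(0+),\qquad\int xyF''=F(0)+F(1)-2\int F=G-2\int yH'.
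\]
Let $c>0$ and $\eta=y(c+(1-c)y)\ge0$, so that $y=\eta+(1-c)xy$. Then
\begin{align*}
\int yF''&\ge(1-c)G+\int\Big(\frac\eta N(H')^2-2(1-c)yH'\Big)\\
&\ge(1-c)G-N(1-c)^2\int_0^1\frac{y^2}\eta\,dy=(1-c)G-N(1-c+c\log c).
\end{align*}
For $c=e^{-G/N}$ the right side equals $\Psi_N(G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:EVI}]
Take distinct times $t_0,t_1$ and measures $\lambda\in\Dom_{t_0}$, $\nu\in\Dom_{t_1}$ at finite cost. Let $J$ have right endpoint $t_1$ and not contain $t_0$, and let $\iota,c_r$ be as above. For $r\in J$ put $\nu_r=\hat P_{t_1,r}\nu$, let $\omega(r)$ be the optimal $c_r$-cost between $\lambda$ and $\nu_r$, and define
\[
\alpha(r)=\frac1{w(r)^2|\theta(r)-\theta(t_0)|},\qquad m(r)=\exp\Big(-\frac\iota{w(t_0)}\int_r^{t_1}\alpha\Big).
\]
In the first three steps we prove
\begin{equation}\label{eq:int}
m(r)\omega(r)-\omega(t_1)\le\int_r^{t_1}m(b)\Big[\alpha(b)\big(\cH_{t_0}(\lambda)-\cH_b(\nu_b)\big)+\iota Nw'(b)\Big]db .
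\end{equation}
In Steps 1 and 2 we assume that $\lambda$ and $\nu$ have compact support, and take $Z=\operatorname{supp}\lambda$.

\emph{Step 1: $\omega$ is monotone up to a linear function.} Let $f$ be given by \eqref{eq:HL} for any $\varphi$. Along an optimal curve for $(x,r)$ we have $\int w|\ell|\le f_r(x)+C$, since $\varphi\ge0$ and $S\ge-K$. Apply Lemma \ref{lem:HL} and \eqref{eq:slope} with $b\to t_0$. This gives a constant $C$, independent of $\varphi$ and of $r\in J$, such that
\[
f+C\ge0,\qquad\Box f\ge-C(f+C)\quad\text{on }M_r .
\]
The singular part of $\Delta f_r$ is nonpositive by semiconcavity, so the last inequality also holds in the sense of distributions. By (P1), the function $\tilde f=f+C$ satisfies
\begin{equation}\label{eq:super}
\tilde f_{r+\delta}-e^{-C\delta}P_{r+\delta,r}\tilde f_r\ge0 .
\end{equation}
On $\operatorname{supp}\nu$ we have $f_{t_1}\le\max_{Z\times\operatorname{supp}\nu}c_{t_1}$. So \eqref{eq:super} gives $\int\tilde f_r\,d\nu_r\le C'$, uniformly in $r$ and $\varphi$. Choosing $\varphi$ finite at only one point shows that the product coupling has finite cost, so $\omega(r)<\infty$.

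Now fix $r<t_1$ and take $\varphi$ from Lemma \ref{lem:dens} for a geodesic between $\lambda$ and $\nu_r$. Along this geodesic $0\le\varphi(z)=f_r(x)-c_r(z,x)$ almost surely, so $\varphi\in L^1(\lambda)$. We have $\omega(b)\ge\int f_b\,d\nu_b-\int\varphi\,d\lambda$ for all $b\in J$, with equality at $b=r$. Therefore
\begin{equation}\label{eq:incr}
\omega(r+\delta)-\omega(r)\ge\int\big(\tilde f_{r+\delta}-e^{-C\delta}P_{r+\delta,r}\tilde f_r\big)\,d\nu_{r+\delta}-(1-e^{-C\delta})\int\tilde f_r\,d\nu_r .
\end{equation}
By \eqref{eq:super}, $\omega(r)+CC'r$ is nondecreasing on $J$.

\emph{Step 2: the derivative of $\omega$.} Divide \eqref{eq:incr} by $\delta$ and let $\delta\downarrow0$. The first integrand is nonnegative, and the density of $\nu_{r+\delta}$ converges pointwise. By \eqref{eq:super} we may apply (P3) to $\tilde f_r$ at each point of $M_r$. So Fatou's lemma gives $\omega'(r)\ge\int_{M_r}\Box f\,d\nu_r$ whenever $\omega'(r)$ exists.

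Along almost every curve $\gamma=\gamma^x$ of the geodesic, normalize $a(r)=0$, so that $a(t_0)=-\iota\cL_w(\gamma)$. The function $h_\gamma-a/w$ is convex in $\theta$. Compare its slope at $r$, given by \eqref{eq:ric-id}, with the slope of its chord:
\[
\Box f(x,r)+\iota Nw'(r)\ge\alpha(r)\Big(h_\gamma(r)-h_\gamma(t_0)-\iota\frac{\cL_w(\gamma)}{w(t_0)}\Big).
\]
Integration in $\gamma$ gives, for almost every $r$,
\[
(m\omega)'(r)\ge m(r)\Big[\alpha(r)\big(\cH_r(\nu_r)-\cH_{t_0}(\lambda)\big)-\iota Nw'(r)\Big].
\]
By Step 1, $m\omega$ has bounded variation, and its jumps and the singular part of its derivative are nonnegative. This proves \eqref{eq:int} for compact supports.

\emph{Step 3: general supports.} Restrict an optimal coupling of $\lambda$ and $\nu$ to an exhaustion of $M\times M$ by compact sets, and normalize. Call the marginals $\lambda^k,\nu^k$. Then $\limsup_k\omega^k(t_1)\le\omega(t_1)$, and $\omega(r)\le\liminf_k\omega^k(r)$ by lower semicontinuity. Up to normalizing factors that tend to $1$, the densities of $\lambda^k$ and $\nu^k_b$ increase to those of $\lambda$ and $\nu_b$. Since $|x\log x|\le|y\log y|+y$ for $0\le x\le y$, their entropies converge. By Lemma \ref{lem:ent}, $\cH_b(\nu_b^k)$ is bounded below uniformly in $k$ and $b$. Fatou's lemma now gives \eqref{eq:int} in general.

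\emph{Step 4: the dimensional term.} Let $r\uparrow t_1$ in \eqref{eq:int} and use the last claim of Lemma \ref{lem:ent}. We obtain
\begin{equation}\label{eq:weakEVI}
\limsup_{r\uparrow t_1}\frac{\omega(r)-\omega(t_1)}{t_1-r}\le\alpha(t_1)\Big(\cH_{t_0}(\lambda)-\cH_{t_1}(\nu)+\iota\frac{\omega(t_1)}{w(t_0)}\Big)+\iota Nw'(t_1).
\end{equation}
Return to the given geodesic and let $t_0\in(s,t)$. By Proposition \ref{prop:EC}, $\mu_{t_0}\in\Dom_{t_0}$. By the triangle inequality, $\dI W$ is at most the corresponding quantity for the geodesic restricted to $[s,t_0]$. Apply \eqref{eq:weakEVI} with $\lambda=\mu_{t_0}$, $t_1=s$, $\nu=\mu_s$, and let $t_0\downarrow s$. This gives
\[
w(s)^2\big(\dI W+Nw'(s)\big)\le(H-A/w)_\theta(s+).
\]
In the same way, with $t_1=t$ and $t_0\uparrow t$,
\[
w(t)^2\big(\dII W-Nw'(t)\big)\le-\big(H-(A-W)/w\big)_\theta(t-).
\]
Map the $\theta$-interval affinely onto $[0,1]$, reversing its orientation in the second case. Proposition \ref{prop:EC} allows us to apply Lemma \ref{lem:ode}. The quantity $\Theta$ in that lemma is unchanged by reflection and by adding the $\theta$-affine function $W/w$ to $\mathcal A$. This proves \eqref{eq:EVIw}.
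\end{proof}

By Lemma \ref{lem:ent} and \eqref{eq:int}, the heat flow preserves $\Dom$ and the finiteness of the cost. So the EVIs hold at every time along the heat flow.

\begin{rmk}\label{rmk:sphere}
Consider the Ricci flow of a round sphere $\mathbb S^n$, $n\ge2$, that becomes extinct at time $0$. Here $S=n/(2|t|)$. The normalized volume measures form both a geodesic for $w\equiv1$ and a conjugate heat flow. We have $W=\frac n4\log(s/t)$ and $\dI W=n/(4|s|)>0$. With $\Theta$ replaced by $0$, the first line of \eqref{EVI} would give $W<N$. This is false as $t\uparrow0$.
\end{rmk}

\subsection{Back to the \texorpdfstring{$\cD$}{D}-condition}\label{ss:converse}
We now drop the assumption $\cD\ge0$ and finish the proofs of Theorems \ref{thm:L0} and \ref{thm:Lpm}. By \eqref{eq:test}, condition 1 follows once we show $\cR_k\ge0$ at each point of space-time for the following \emph{relevant} values of $k$:
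\begin{itemize}
\item all $k\in\R$, in Theorem \ref{thm:L0} with $N<\infty$;
\item $k=0$, in Theorem \ref{thm:L0} with $N=\infty$;
\item $k=\kappa$, with $N=n$, in Theorem \ref{thm:Lpm}.
\end{itemize}
In the first case it is enough to show \eqref{eq:R} for $k=0$.

\paragraph{From the Bochner inequality.} The gradient and Hessian of $v\in C_c^\infty$ at a point can be prescribed. So the claim follows from \eqref{eq:Q} at $t=s$.

\paragraph{From the gradient estimate.} Fix $(x,s)$, $v\in C_c^\infty$ and a relevant $k$. By tameness, $S\ge-K$ for times near $s$. Choose a smooth $\sigma\le S_s$ that equals $S_s$ near $x$ and $-K$ outside a compact set. Put $q(r)=1+2k(r-s)$, and form $Q$ from $u_r=P_{r,s}v$. After rescaling $v$, condition 3 gives for $s'>s$ close to $s$
\begin{equation}\label{eq:GEsigma}
Q_{s'}(x)\le P_{s',s}\big(|\nabla v|^2+2\Delta v-\sigma\big)(x)+2Nk^2(s'-s).
\end{equation}
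The function in parentheses is constant outside a compact set, and equality holds at $s'=s$. Differentiating there gives $\Box Q(x,s)\le2Nk^2$. By \eqref{eq:Q}, $\cR_k\ge0$.

\paragraph{From Wasserstein contraction.} We show that \eqref{eq:GEsigma} still holds. Put $\lambda=q(s')>0$, $p=w(s)$ and $\xi(r)=s'+\lambda(r-s)$. By Remark \ref{rmk:WC}, \eqref{eq:WC} holds for this $\xi$. For $\eps>0$, the bounded function
\[
f_r=p\Big(v+\frac{r-s}2\big(\sigma-|\nabla v|_s^2-\eps\big)\Big)
\]
is a subsolution of \eqref{eq:HJ} on $M\times[s,t]$ when $t$ is close to $s$. On a compact set this holds by continuity, and outside it because $S\ge-K$. Hence $f_t(y)-f_s(z)\le L_w^{s,t}(z,y)$ for all $y,z$. For a smooth curve $\gamma$ with $\gamma_{s'}=x$, apply \eqref{eq:WC} to $\delta_x$ and $\delta_{\gamma_{\xi(t)}}$:
\[
P_{\xi(t),t}f_t(\gamma_{\xi(t)})-P_{s',s}f_s(x)\le\cL_{\bar w}(\gamma|_{[s',\xi(t)]})+\frac N4\int_s^t\frac{w(\lambda-1)^2}{\xi(r)-r}\,dr .
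\]
Write $u=P_{s',s}v$ and choose $\dot\gamma_{s'}=\nabla u(x)/\lambda$. Differentiate at $t=s$ and multiply by $2/p$:
\[
2|\nabla u|^2+2\lambda\Delta u-P_{s',s}\big(|\nabla v|^2+2\Delta v-\sigma\big)-\eps\le|\nabla u|^2+\lambda^2S_{s'}+\frac{N(\lambda-1)^2}{2(s'-s)} .
\]
As $\eps\to0$ this becomes \eqref{eq:GEsigma}.

\paragraph{From entropy convexity.} Fix $(x_0,r_0)$, $X$ and $B$. The method of characteristics gives a smooth solution $\phi$ of \eqref{eq:HJ} on $\bar\Omega\times[r_0-\delta,r_0+\delta]$, where $\Omega$ is a small ball around $x_0$, with $\nabla\phi=wX$ and $\Hess\phi=w(\cS-B)$ at $(x_0,r_0)$. For curves in $\Omega$,
\[
\cL_w(\gamma)=\phi_t(\gamma_t)-\phi_s(\gamma_s)+\int_s^t\frac w2\Big|\dot\gamma-\frac{\nabla\phi}w\Big|^2dr .
\]
Fix a ball $\Omega'\Subset\Omega$ around $x_0$. Since $S\ge-K$, a curve that starts in $\Omega'$ and leaves $\Omega$ has action at least $c/\delta-C\delta$. This exceeds the oscillation of $\phi$ when $\delta$ is small. Thus $\phi_t(y)-\phi_s(x)\le L_w^{s,t}(x,y)$ on $\Omega'\times\Omega'$, with equality along integral curves of $\nabla\phi/w$.

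It follows that the flow of $\nabla\phi/w$ carries any smooth probability density supported close to $x_0$ along a regular geodesic. On this geodesic $H$ and $A$ are smooth, and their derivatives are the averages of \eqref{eq:ric-id}. Apply condition 5 at $r_0$ and shrink the support to $x_0$. This gives \eqref{eq:R} with $k=0$ in Theorem \ref{thm:L0}, and $\cR_\kappa(B,X)\ge0$ in Theorem \ref{thm:Lpm}.

\paragraph{From the EVIs.} We use the same geodesics and the argument of \cite{DS08}. Choose $s<r_0<t$ with $\theta(t)-\theta(r_0)=\theta(r_0)-\theta(s)=\vartheta$. By the triangle inequality through $\hat P_{r_0,r_0-\delta}\mu_{r_0}$, the sum of $\dII W$ for $[s,r_0]$ and $\dI W$ for $[r_0,t]$ is nonnegative. Add the corresponding two inequalities in \eqref{eq:EVIw}. With $F=H-(A-A(r_0))/w$, we find that $F(s)+F(t)-2F(r_0)$ is at least the sum of the two terms $\Psi_N$. These terms are absent in Theorem \ref{thm:Lpm} and for $N=\infty$.

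We have $\Theta=O(\vartheta^2)$ on both subintervals, and $\Psi_N(x)=x^2/(2N)+O(x^3)$. Dividing by $\vartheta^2$ and letting $\vartheta\to0$ gives $F_{\theta\theta}\ge H_\theta^2/N$ at $r_0$ in Theorem \ref{thm:L0}, and $F_{\theta\theta}\ge0$ in Theorem \ref{thm:Lpm}. The preceding paragraph now applies. This completes the proofs of both theorems.\qed

\section{Monotonicity of the reduced volume}\label{s:RV}
In this section the time interval is closed, and we assume no bound on $S$ at the initial time.

\begin{thm}\label{thm:RV}
Let $(g_t)_{t\in[0,T]}$ be a smooth family of complete metrics on $M^n$ with $\cD\ge0$, and let $w=\sqrt{T-t}$.
\begin{enumerate}
\item For $0\le s<t\le T$, any two points are joined by a minimizer of $\cL_w$ on $[s,t]$. The minimizers with both endpoints in a given compact set lie in a compact set.
\item For $o\in M$, the reduced volume
\[
\tilde V(r)=\int_M\big(4\pi(T-r)\big)^{-n/2}\exp\Big(-\frac{L_w^{r,T}(x,o)}{\sqrt{T-r}}\Big)\,dV_r(x)
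\]
is nondecreasing in $r\in(0,T)$, and $\tilde V\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
1. It suffices to confine the curves of bounded action with endpoints in a compact set $Z$. Existence then follows by the direct method in the variable $\sqrt{T-r}$. Lemma \ref{lem:dist} holds up to time $T$, and hence so does \eqref{eq:conf}. Since $1/w$ is integrable, the Cauchy--Schwarz inequality settles the case $s>0$.

Let $s=0$ and fix a compact neighbourhood $Z_1$ of $Z$. We have $S_r\ge-n/(2r)$. So a curve from $Z$ that first leaves $Z_1$ at a small time $\delta$ has action at least $c/\delta-C\log(1/\delta)-C$. Curves of bounded action therefore stay in $Z_1$ up to a fixed time $\delta_0>0$. Their action on $[\delta_0,t]$ is then bounded above, and the previous case applies.

2. Fix $r$ and a bounded open set $\Omega$. For $r<t_0<T$, part 1 shows that $L_w^{r,T}(\cdot,o)$ has the form \eqref{eq:HL} on $\Omega$, up to a constant, with $\varphi=L_w^{t_0,T}(\cdot,o)$ on a large compact set. Apply Lemma \ref{lem:HL} along a sequence $t_0\uparrow T$. For almost every $x\in\Omega$, Lemma \ref{lem:riccati} with $N=n$ then applies on $[r,T)$ to the minimizer from $x$ to $o$.

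Here $\theta=2/w$ tends to $\infty$ at $T$. Apply \eqref{eq:slope} at a time $b\in[r,T)$ and let the other time tend to $T$. This gives $w^2(\Box\phi+nw')\le\int_b^Tw|\ell|$ at time $b$. Now normalize $a(T)=0$ and put $F=h-a/w$. By \eqref{eq:ric-id},
\[
F_\theta(b)\le\frac32\int_b^Tw|\ell|\longrightarrow0\qquad\text{as }b\uparrow T .
\]
Since $F$ is convex in $\theta$, it is nonincreasing. So $e^{-F}=j\,w^{-n}\exp(-L_w^{b,T}(\gamma_b,o)/w)$ is nondecreasing in $b$.

The map $\Phi_b$ is injective. By the area formula, the part of $\tilde V(r)$ over $\Omega$ is at most the part of $\tilde V(b)$ over $\Phi_b(\Omega)$. The sets $\Phi_b(\Omega)$ lie in one compact set. As $b\uparrow T$, the Cauchy--Schwarz inequality shows that $L_w^{b,T}(\cdot,o)/w(b)$ is at least $(1-\eps)d_T(o,\cdot)^2/(4(T-b))-\eps$ near $o$, and at least $c/(T-b)$ elsewhere. So the upper limit of the part of $\tilde V(b)$ over any compact set is at most $1$. Both claims follow by letting $\Omega$ exhaust $M$.
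\end{proof}

\section{Extension to complete flows with a weight}\label{s:weight}
Let $U$ be smooth on $M\times I$. Following \cite[Sec.~7]{FH25}, replace $dV_t$, $\Delta$, $S$, $\Ric$ and $\operatorname{div}\cS$ by
\[
e^{-U}dV_t,\qquad\Delta-\langle\nabla U,\nabla\cdot\rangle,\qquad\tr\cS+\partial_tU,\qquad\Ric+\Hess U,\qquad\operatorname{div}\cS-\cS(\nabla U,\cdot)
\]
in all definitions. Then $\cD$ becomes a quantity $\cD_{U,\infty}$, and for $N>n$ one sets
\[
\cD_{U,N}(X)=\cD_{U,\infty}(X)-\frac2{N-n}\big(\langle\nabla U,X\rangle-\partial_tU\big)^2 .
\]

\begin{thm}\label{thm:weight}
Let $n<N<\infty$. With these replacements, Theorem \ref{thm:L0} holds for every complete weighted flow, with condition 1 read as $\cD_{U,N}\ge0$. Under this condition Theorem \ref{thm:conf} holds with $N$ in place of $n$, and so do Propositions \ref{prop:WC}, \ref{prop:EC} and \ref{prop:EVI}.
\end{thm}

\begin{proof}
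Identity \eqref{eq:bochner} holds for the weighted quantities. For solutions of the heat equation this is \cite[Prop.~7.1]{FH25}, and the two terms with $\Box v$ account for the change in $\partial_tv$. Hence \eqref{eq:Q} and \eqref{eq:ric-id} hold with $\tr B$ replaced by $\tr B+z$, also in the definition of $\cR_k$, where $z=\partial_tU+\langle\nabla U,X\rangle$. Since
\[
\min_B\Big\{|B|^2-\frac1N(\tr B+z)^2\Big\}=-\frac{z^2}{N-n},
\]
the condition $\cD_{U,N}\ge0$ is equivalent to \eqref{eq:R}, and to $\cR_k\ge0$ for all $k$. This replaces \eqref{eq:test}. The condition implies $\Ric+\Hess U\ge\cS$, and \eqref{eq:Qineq} with $u=0$, $q=1$ gives $\Box S\ge\frac2NS^2$.

In Lemma \ref{lem:dist}, $\Box\tilde d$ acquires the term
\[
\langle\nabla U,\dot c\rangle(d)=\int_0^d\big(\zeta^2\Hess U(\dot c,\dot c)+2\zeta\zeta'\langle\nabla U,\dot c\rangle\big)\,dl .
\]
The first summand completes $\Ric$ to $\Ric+\Hess U$. The second is supported in $\bar B_t(o,1)$ and is bounded. The remaining proofs use the curvature and the dimension only through these facts.
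\end{proof}

\begin{rmk}
For $N=\infty$ the weighted condition does not imply tameness. On the static real line take $e^{-U}=t^{-1/2}e^{-x^2/4t}$, $t>0$. Then $\cD_{U,\infty}(X)=\frac1t(X+\frac x{2t})^2\ge0$, but $S=\frac1{2t}-\frac{x^2}{4t^2}$ is unbounded below at every time.
\end{rmk}

\appendix
\section{Regularity of the Hopf--Lax formula and of geodesics}\label{app}
We use three standard results.
\begin{itemize}
\item \emph{Alexandrov's theorem} \cite[Thms.~14.1, 14.25]{Vil09}. At almost every point, a locally semiconcave function has a second order Taylor expansion, and its differential, restricted to the set where it exists, is differentiable.
\item \emph{Mather's shortening lemma} \cite[Cor.~8.2]{Vil09}, which we apply in a closed model. Let $\gamma,\tilde\gamma$ be minimizers on $[s,t]$ whose total cost does not decrease when their final points are exchanged. For $b\in(s,t)$ we then have $\sup_rd(\gamma_r,\tilde\gamma_r)\le C_b\,d(\gamma_b,\tilde\gamma_b)$, where $d$ is a fixed Riemannian distance.
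\item \emph{The Jacobian equation} \cite[Lem.~5.5.3]{AGS08}. Let $\Phi$ be injective and approximately differentiable on a set of full $\rho\,dV$-measure, with Jacobian $j$. Then $\Phi_\#(\rho\,dV)$ is absolutely continuous if and only if $j>0$ almost everywhere on $\{\rho>0\}$. In that case its density at $\Phi(x)$ is $\rho(x)/j(x)$ for almost every such $x$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:HL}]
For $x$ in a compact set the optimal curves have bounded action, so we may work in a closed model. They solve the Euler--Lagrange equation and have uniformly bounded derivatives. Deforming an optimal curve $\gamma$ near its end $(x,r)$ gives a smooth upper support function for $f$ at $(x,r)$, with uniform $C^2$ bounds. By the first variation formula, its gradient is $\iota w\dot\gamma_r$ and its time derivative is $\iota\frac w2(S-|\dot\gamma_r|^2)$. In particular $f$ is locally semiconcave.

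If $f_r$ is differentiable at $x$, then $w\dot\gamma_r=\iota\nabla f_r(x)$, so the optimal curve is unique. By compactness, the optimal curves of nearby space-time points converge to it. Thus $f$ has a single limiting gradient at $(x,r)$, and so is differentiable there \cite[Ch.~3]{CS04}. The formulas above show that $\iota f$ satisfies \eqref{eq:HJ} at $(x,r)$. Let $M_r$ be the set given by Alexandrov's theorem for $f_r$. This proves part 1.

The map $\Phi_b$ is the composition of $\iota\,df_r$, the smooth Hamiltonian flow from time $r$ to time $b$, and the projection to $M$. So it is differentiable at $x\in M_r$. Suppose that $z,z'$ attain the minimum in \eqref{eq:HL} for $x,x'$. Adding the two minimality inequalities gives
\[
c_r(z,x)+c_r(z',x')\le c_r(z',x)+c_r(z,x').
\]
By Mather's lemma, $d(x,x')\le C\,d(\Phi_b(x),\Phi_b(x'))$ for $x,x'\in M_r$ in a compact set and $b$ strictly between $t_0$ and $r$. Hence $\Phi_b$ is injective and its differential is invertible. This proves part 2.

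Choose a smooth function with the same $2$-jet as $\iota f_r$ at $x$. Its characteristics define smooth maps with the same value and differential at $x$ as $\Phi_b$. Where $j>0$, they give a smooth solution $\phi$ of \eqref{eq:HJ} near the graph of $\gamma^x$. Both $\phi$ and $\iota f$ satisfy \eqref{eq:HJ} at $(x,r)$, so $\Box\phi=\iota\Box f$ there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dens}]
Suppose first that the endpoint at $t_0\in\{s,t\}$ has compact support $Z$, and let $r$ be the other end time. The cost is continuous and bounded below, and the optimal cost is finite. By \cite[Thm.~5.10(ii)]{Vil09} there is a $c_r$-convex function $\varphi:Z\to\R\cup\{+\infty\}$ such that $f_r(\gamma_r)-\varphi(\gamma_{t_0})=c_r(\gamma_{t_0},\gamma_r)$ almost surely. Such a function is lower semicontinuous, and we normalize it by $\min\varphi=0$. Since $\mu_r(M_r)=1$, almost every $\gamma$ equals $\gamma^x$ with $x=\gamma_r$. By Lemma \ref{lem:HL}, for each $b\ne t_0$ the evaluation $\gamma\mapsto\gamma_b$ is injective outside a null set.

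Normalized restrictions of $\Pi$ are optimal and have absolutely continuous endpoints. Apply the previous paragraph to the restrictions to $\{\gamma_s\in Z_k\}$ and to $\{\gamma_t\in Z_k\}$, where the compact sets $Z_k$ increase to $M$. It follows that for any $\Pi$ as in the statement and every $b\in[s,t]$, the evaluation at time $b$ is injective outside a null set.

In the case of compact support we can now apply the Jacobian equation to every $\Phi_b$. For $b\ne t_0$ it shows that $\mu_b$ is absolutely continuous. For $b=t_0$ it shows that $j(t_0)>0$ almost surely. In all cases $\rho_b(\Phi_b(x))=\rho_r(x)/j(b)$ almost surely. So $h_\gamma=\log\rho_r(x)-\log j+N\log w$ has the required properties, by Lemmas \ref{lem:HL} and \ref{lem:riccati}.

In general, split $\Pi$ into countably many disjoint pieces, on each of which $\gamma_s$ is bounded. By injectivity of the evaluations, their marginals at each time are mutually singular. Along the curves of one piece, $\rho_b$ is therefore a fixed multiple of the density of the normalized piece. Adding a constant to $h_\gamma$ does not affect \eqref{eq:ric}.
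\end{proof}

\begin{thebibliography}{CCG10}
\bibitem[AGS08]{AGS08} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.
\bibitem[AK14]{AK14} T. Amaba and K. Kuwada. A coupling of Brownian motions in the $\mathcal L_0$-geometry. arXiv:1408.0160, 2014.
\bibitem[Bam20]{Bam20} R. Bamler. Structure theory of non-collapsed limits of Ricci flows. arXiv:2009.03243, 2020.
\bibitem[BZ17]{BZ17} R. Bamler and Q. S. Zhang. Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature. \emph{Adv. Math.} 319:396--450, 2017.
\bibitem[CCG10]{CCG10} B. Chow et al. \emph{The Ricci flow: techniques and applications. Part III}. American Mathematical Society, 2010.
\bibitem[Che09]{Che09} B.-L. Chen. Strong uniqueness of the Ricci flow. \emph{J. Differential Geom.} 82:363--382, 2009.
\bibitem[CS04]{CS04} P. Cannarsa and C. Sinestrari. \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}. Birkh\"auser, 2004.
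\bibitem[CZ25]{CZ25} L. Cheng and Y. Zhang. Pseudolocality and uniqueness of Ricci flow on almost Euclidean noncompact manifolds. \emph{Ann. PDE}, 2025.
\bibitem[DS08]{DS08} S. Daneri and G. Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 40:1104--1122, 2008.
\bibitem[EKS15]{EKS15} M. Erbar, K. Kuwada and K.-T. Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.} 201:993--1071, 2015.
\bibitem[FH25]{FH25} M. Flaim and E. Hupp. On a parabolic curvature lower bound generalizing Ricci flows. arXiv:2507.05032, 2025.
\bibitem[HP26]{HP26} S. Huang and Z. Peng. Pseudolocality and strong uniqueness for complete Ricci flows. arXiv:2610.18364, 2026.
\bibitem[Hua10]{Hua10} H. Huang. Optimal transportation and monotonic quantities on evolving manifolds. \emph{Pacific J. Math.} 248:305--316, 2010.
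\bibitem[Ket15]{Ket15} C. Ketterer. Evolution variational inequality and Wasserstein control in variable curvature context. arXiv preprint, 2015.
\bibitem[KP11a]{KP11a} K. Kuwada and R. Philipowski. Coupling of Brownian motions and Perelman's $\mathcal L$-functional. \emph{J. Funct. Anal.} 260:2742--2766, 2011.
\bibitem[KP11b]{KP11b} K. Kuwada and R. Philipowski. Non-explosion of diffusion processes on manifolds with time-dependent metric. \emph{Math. Z.} 268:979--991, 2011.
\bibitem[Kuw10]{Kuw10} K. Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.} 258:3758--3774, 2010.
\bibitem[Lot09]{Lot09} J. Lott. Optimal transport and Perelman's reduced volume. \emph{Calc. Var. Partial Differential Equations} 36:49--84, 2009.
\bibitem[M\"ul10]{Mul10} R. M\"uller (Buzano). Monotone volume formulas for geometric flows. \emph{J. Reine Angew. Math.} 643:39--57, 2010.
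\bibitem[Per02]{Per02} G. Perelman. The entropy formula for the Ricci flow and its geometric applications. arXiv:math/0211159, 2002.
\bibitem[Top09]{Top09} P. Topping. $\mathcal L$-optimal transportation for Ricci flow. \emph{J. Reine Angew. Math.} 636:93--122, 2009.
\bibitem[Vil09]{Vil09} C. Villani. \emph{Optimal transport, old and new}. Springer, 2009.
\bibitem[vRS05]{vRS05} M.-K. von Renesse and K.-T. Sturm. Transport inequalities, gradient estimates, entropy, and Ricci curvature. \emph{Comm. Pure Appl. Math.} 58:923--940, 2005.
\bibitem[Ye08]{Ye08} R. Ye. On the $l$-function and the reduced volume of Perelman I. \emph{Trans. Amer. Math. Soc.} 360:507--531, 2008.
\bibitem[Yok09]{Yok09} T. Yokota. Perelman's reduced volume and a gap theorem for the Ricci flow. \emph{Comm. Anal. Geom.} 17:227--263, 2009.
\bibitem[Zha06]{Zha06} Q. S. Zhang. Some gradient estimates for the heat equation on domains and for an equation by Perelman. \emph{Int. Math. Res. Not.}, Art. ID 92314, 2006.
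\end{thebibliography}
\end{document}
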